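\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\mR}{\mathrm{R}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\mC}{\mathrm{C}}
\newcommand{\mD}{\mathrm{D}}
\newcommand{\mE}{\mathrm{E}}
\newcommand{\mF}{\mathrm{F}}
\newcommand{\mG}{\mathrm{G}}
\newcommand{\BDG}{\mathrm{BDG}}
\newcommand{\BG}{\mathrm{B}_\bullet G}
\newcommand{\BT}{\mathrm{B}_\bullet T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
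\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\proofstep}[1]{\par\addvspace{\medskipamount}\textit{#1}\enspace\ignorespaces}

\begin{document}
\title{Gerbal central extensions by $\cK_3$ via the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Safronov's classification of central extensions by $\cK_3$ and $\mB\cK_3$ of a split reductive group $G$ with simply-connected derived group. The $\cK_3$-cohomology of the classifying space is obtained in all degrees from a Leray--Hirsch argument for the flag variety, without computing the $\cK$-cohomology of $G$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a split connected reductive group over a field $k$, and let $\cK_n$ be the Zariski sheaf of $n$-th Quillen $\K$-groups. Extensions of $G$ by $\cK_2$ are a source of central extensions of the loop group of $G$, and $\cK_3$ plays the same role for the double loop group. Central extensions of $G$ by $\cK_n$ and by the group stack $\mB\cK_n$ are classified by the second and third $\cK_n$-cohomology of the simplicial classifying scheme $\BG$.

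The case $n=2$ was treated by Esnault--Kahn--Levine--Viehweg \cite{EKLV} and Brylinski--Deligne \cite{BrD}, and the case $n=3$ by Safronov \cite{Saf}. To state the latter result, let $X$ be the character lattice of a split maximal torus and $W$ the Weyl group. Then $S^p=\Sym^p X$ is the group of integral forms of degree $p$ on the cocharacter lattice. Let $n_{\BDG}$ count the subdiagrams of type $\mB_3$, $\mD_4$ or $\mG_2$ in the Dynkin diagram. We give a new proof of the following statement (Theorem \ref{thm:main}).

\begin{thm*}[Safronov]
If the derived group of $G$ is simply-connected, then
\[
\mH^p(\BG,\cK_3)\cong
\begin{cases}
\K_{3-p}(k)\otimes (S^p)^W, & 0\leq p\leq 3,\\
(\Z/2\Z)^{n_{\BDG}}, & p=4,\\
0, & p>4.
\end{cases}
\]
Thus $\cK_3$-central extensions of $G$ correspond to invariant quadratic forms with coefficients in $k^\times$, and gerbal ones to invariant integral cubic forms.
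\end{thm*}

The only earlier proof we know is the original one. It computes $\mH^\bullet(G,\cK_3)$ from the Brylinski--Deligne spectral sequence, first for semisimple and then for reductive groups, and passes to $\BG$ by a second spectral sequence. Most of the work goes into the cohomology of a four-term complex built from the Bruhat order.

We use instead the fibration over $\BG$ whose fibre is the flag variety $F$. Its total space has the cohomology of the classifying space of a torus. All classes of codimension at most $2$ on $F$ extend to the total space, so in weight $3$ the Leray--Hirsch theorem holds up to a single error term, $\CH^3(F)$. The cases $p\neq 4$ follow formally, with no computation involving cubic forms. For $p=4$ one gets the cokernel of the characteristic map $S^3\to\CH^3(F)$. We read it off from the kernel with $\Q/\Z$ coefficients, which is cut out by two-term equations on the Dynkin diagram.

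The use of this fibration goes back to Borel \cite{Bor}. The closest precedent is due to Gaitsgory and Lysenko \cite[Appendix A]{GL}, who apply its Leray spectral sequence to the low-degree \'etale cohomology of the classifying stack; see also Tanania \cite{Tan} for cellular fibrations in motivic cohomology. Combining Leray--Hirsch bases with divided differences is standard once the torsion primes of $G$ are inverted \cite{Dem1}, \cite{HS}. Our point is that a truncated form of this argument works integrally and suffices for $\cK_3$. The cokernel above is $\CH^3(G)$ by Grothendieck \cite{Gro}, and its value is known (see \cite{Kac}, \cite{KN}, \cite{Saf}), but we compute it from scratch. Studying it through the kernel of the characteristic map with torsion coefficients is in the spirit of Kac \cite{Kac}.

Section \ref{sect:tori} collects general facts on $\cK$-cohomology and treats the torus. Section \ref{sect:flags} computes the cokernel of the characteristic map in degrees at most $3$. Section \ref{sect:extensions} contains the Leray--Hirsch argument and the proof of the theorem.

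\section{$\cK$-cohomology of the classifying space of a torus}
\label{sect:tori}

Throughout, $k$ is any field and $G$ is a split connected reductive $k$-group with simply-connected derived group. We fix a split maximal torus $T$ and a Borel subgroup $B\supset T$, and put $F=G/B$ and $S=\Sym\, X$. Cohomology is taken in the Zariski topology, and $\K$-groups of negative index are zero.

\subsection{General facts}

We need three standard properties of $\cK$-cohomology. Let $Z$ be a smooth $k$-variety.
\begin{enumerate}
\item[(K1)] The groups $\mH^p(Z,\cK_n)$ are computed by the Gersten complex, whose $p$-th term is the sum of $\K_{n-p}(k(z))$ over the points $z$ of codimension $p$ \cite[\S 7]{Qui}. Hence they do not change when a closed subset of codimension greater than $n$ is removed. Moreover $\mH^p(Z,\cK_p)=\CH^p(Z)$, compatibly with products up to signs depending only on the degrees \cite{Gra}.

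\item[(K2)] Pullback along a Zariski-locally trivial fibration over $Z$ with fibre an affine space is an isomorphism on $\cK$-cohomology \cite[Proposition 8.6]{Ros}.

\item[(K3)] Let $P$ be a smooth projective variety filtered by closed subsets whose successive differences are affine spaces, for example $F$. Then the product map
\[\bigoplus_d \mH^{p-d}(Z,\cK_{n-d})\otimes\CH^d(P)\longrightarrow \mH^p(Z\times P,\cK_n)\]
is an isomorphism \cite[\S 3]{EKLV}.
\end{enumerate}
The third property follows from the first two. Multiplication by the closures of the cells maps a sum of shifted Gersten complexes of $Z$ to that of $Z\times P$, and on each graded piece of the filtration this is the pullback to the product of $Z$ with a cell.

If a smooth linear group $\Gamma$ acts on $Z$, let $[Z/\Gamma]$ be the nerve of the action groupoid. Its scheme of $m$-simplices is $\Gamma^m\times Z$, and $[\pt/\Gamma]=\mB_\bullet\Gamma$. For a sheaf $\cF$ on a simplicial scheme $Z_\bullet$ there is a spectral sequence \cite[\S 5.2]{Del}
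\begin{equation}
\label{eq:simplicial}
E_1^{m,q}=\mH^q(Z_m,\cF)\Rightarrow\mH^{m+q}(Z_\bullet,\cF).
\end{equation}
So a map of nerves is an isomorphism on $\cK_n$-cohomology if it is one on $m$-simplices for every $m$.

The same conclusion holds for a \emph{local equivalence}, that is, a map inducing an equivalence on the groupoids of $R$-points for every local $k$-algebra $R$. Indeed, $\mH^p(Z_\bullet,\cK_n)=\Ext^p(\Z[Z_\bullet],\cK_n)$ on the big Zariski site, and a local equivalence induces a quasi-isomorphism on all stalks of the complexes $\Z[Z_\bullet]$.

\subsection{The torus}

A character of $T$ gives a line bundle on $\BT$, hence a class in $\mH^1(\BT,\cK_1)$. These classes commute, so we get maps $S^p\to\mH^p(\BT,\cK_p)$. The next result is from \cite{EKLV}; we prove it by approximating the classifying space as in \cite{Tot}.

\begin{prop}[Esnault--Kahn--Levine--Viehweg]
\label{prop:torus}
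For all $p$ and $n$ the product map $\K_{n-p}(k)\otimes S^p\to\mH^p(\BT,\cK_n)$ is an isomorphism.
\end{prop}
\begin{proof}
Write $T=\bG_m^t$ and take $N>n$. Let $T$ act by scaling on $V=(\bA^N)^t$ and on $U=(\bA^N\setminus 0)^t$. The maps
\[\BT\longleftarrow[V/T]\longleftarrow[U/T]\longrightarrow(\bP^{N-1})^t\]
are isomorphisms on $\cK_n$-cohomology: the first by (K2), the second by (K1), and the third because it is a local equivalence. The coordinate characters correspond, up to sign, to the hyperplane classes. Now apply (K3) with $Z=\pt$, noting that $\CH^p((\bP^{N-1})^t)=S^p$ for $p\leq n$.
\end{proof}

Consider the projection
\[\pi\colon[F/G]\longrightarrow\BG.\]

\begin{prop}
\label{prop:total}
There are isomorphisms
\[\mH^p([F/G],\cK_n)\cong\K_{n-p}(k)\otimes S^p,\]
compatible with products, under which $\chi\in X$ is the class of the equivariant line bundle $G\times^B\chi$. The image of $\pi^*\colon\mH^p(\BG,\cK_p)\to S^p$ lies in $(S^p)^W$.
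\end{prop}
\begin{proof}
Consider the maps $\BT\to[(G/T)/G]\to[F/G]$. The first is a local equivalence, because $T$-torsors over a local ring are trivial. The second is on $m$-simplices a locally trivial fibration with fibre the affine space $B/T$. So Proposition \ref{prop:torus} gives the isomorphisms.

The group $W$ acts on $G/T$ by right translations, hence on $[(G/T)/G]$ by automorphisms over $\BG$. These fix every class pulled back from $\BG$. They permute the line bundles $G\times^T\chi$ according to the action of $W$ on $X$, so they induce the usual action on $S^p$.
\end{proof}

\section{Chow groups of flag varieties}
\label{sect:flags}

\subsection{The characteristic map}

Restricting from $[F/G]$ to its $0$-simplices gives a map
\[c\colon S^d\longrightarrow\CH^d(F).\]
Up to a sign depending on $d$, this is the classical characteristic map, which sends a product of characters to the product of the first Chern classes of their line bundles. Let $Q^d$ be its cokernel.

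Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $s_i$ the simple reflections. The divided differences $\partial_if=(f-s_if)/\alpha_i$ are $S^W$-linear operators of degree $-1$ on $S$, and
\begin{equation}
\label{eq:leibniz}
\partial_i(fg)=\partial_i(f)\,g+s_i(f)\,\partial_i(g).
\end{equation}
We use the following basic facts of Schubert calculus, from \cite[\S 4]{Dem1} and \cite[\S 4]{Dem2}.

\begin{prop}[Demazure]
\label{prop:demazure}
If $w=s_{i_1}\cdots s_{i_d}$ is a reduced word, then $\partial_w=\partial_{i_1}\cdots\partial_{i_d}$ depends only on $w$. For a non-reduced word this composite is zero. The Schubert classes, taken with suitable signs, form a basis $\{\sigma_w\}_{l(w)=d}$ of $\CH^d(F)$ in which
\[c(f)=\sum_{l(w)=d}\partial_w(f)\,\sigma_w\qquad(f\in S^d).\]
The map $c\otimes\Q$ is surjective, so $Q^d$ is finite.
\end{prop}

\subsection{The cokernel in low degrees}

\begin{prop}
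\label{prop:cokernel}
We have $Q^d=0$ for $d\leq 2$, and $Q^3\cong(\Z/2\Z)^{n_{\BDG}}$.
\end{prop}
\begin{proof}
Since the derived group is simply-connected, $X$ surjects onto the weight lattice. The induced surjection of symmetric algebras commutes with the $\partial_i$, so $c$ factors through it. We may therefore assume that $S=\Z[\omega_1,\dots,\omega_r]$, where the $\omega_i$ are the fundamental weights.

For $i\neq j$ put $a_{ij}=-\alpha_i(\alpha_j^\vee)$. This is zero unless $i$ and $j$ are adjacent in the Dynkin diagram. For adjacent vertices it is $1$ if $|\alpha_i|\leq|\alpha_j|$, and the multiplicity of the edge otherwise. Put $\lambda_i=\sum_{j\neq i}a_{ij}\omega_j$, so that $s_i\omega_i=\lambda_i-\omega_i$. The operator $\partial_i$ commutes with multiplication by $\omega_j$ for $j\neq i$, and
\begin{equation}
\label{eq:powers}
\partial_i\omega_i=1,\qquad\partial_i\omega_i^2=\lambda_i,\qquad\partial_i\omega_i^3=\omega_i^2-\omega_i\lambda_i+\lambda_i^2.
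\end{equation}

Let $N^d\subset S^d\otimes\Q/\Z$ be the kernel of $c\otimes\Q/\Z$. As $Q^d$ is finite, the Smith normal form of $c$ shows that $N^d$ is isomorphic to the sum of $Q^d$ and some copies of $\Q/\Z$. Hence
\begin{equation}
\label{eq:smith}
Q^d\cong N^d/(\text{maximal divisible subgroup}).
\end{equation}
By Proposition \ref{prop:demazure} we have $N^0=0$, and for $d\geq 1$
\[N^d=\{f:\partial_if\in N^{d-1}\text{ for all }i\}.\]
Since $\partial_i\omega_j=\delta_{ij}$, we get $N^1=0$. Thus $Q^0=Q^1=0$.

\proofstep{Degree $2$.} Let $f=\sum_i b_i\omega_i^2+\sum_{i<j}e_{ij}\omega_i\omega_j$, with coefficients in $\Q/\Z$, and set $e_{ji}=e_{ij}$. Then
\[\partial_if=\sum_{j\neq i}(a_{ij}b_i+e_{ij})\,\omega_j.\]
So $N^2$ is the group of tuples $(b_i)$ with $a_{ij}b_i=a_{ji}b_j$ for every edge. If $|\alpha_i|\leq|\alpha_j|$, this equation reads $b_i=a_{ji}b_j$. Each component of the diagram is a tree in which root lengths do not increase as one moves away from a chosen long root. The value of $b$ at that root is therefore arbitrary and determines the others. So $N^2$ is a sum of copies of $\Q/\Z$, and $Q^2=0$.

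\proofstep{Degree $3$: the equations.} Let $J\subset N^3$ be the common kernel of the $\partial_i$. The map $N^3\to(N^2)^r$ given by $f\mapsto(\partial_if)$ has kernel $J$. Elements of $N^2$ are killed by all $\partial_i$, so by \eqref{eq:leibniz} this map has the section $(q_i)\mapsto\sum\omega_iq_i$. Thus $N^3\cong J\oplus(N^2)^r$. Since $N^2$ is divisible, we may replace $N^3$ by $J$ in \eqref{eq:smith}.

By \eqref{eq:powers}, the coefficient of $\omega_i^3$ in a cubic $f$ equals that of $\omega_i^2$ in $\partial_if$. So every element of $J$ has the form
\[f=\sum_{i\neq j}b_{ij}\,\omega_i^2\omega_j+\sum_{i<j<l}e_{ijl}\,\omega_i\omega_j\omega_l,\]
where we regard $e_{ijl}$ as symmetric in its indices. Taking the coefficients of $\omega_j^2$ and $\omega_j\omega_l$ in $\partial_if$, we see that such an $f$ lies in $J$ if and only if
\[a_{ij}b_{ij}+b_{ji}=0\quad(i\neq j),\qquad a_{ij}b_{il}+a_{il}b_{ij}+e_{ijl}=0\quad(i,j,l\text{ distinct}).\]
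If $i$ and $j$ are not adjacent, these equations give $b_{ij}=b_{ji}=0$ and then $e_{ijl}=0$. The diagram has no triangles, so all $e_{ijl}$ vanish. We are left with one unknown $b_{ij}\in\Q/\Z$ for each ordered pair of adjacent vertices, subject to
\begin{align}
b_{ji}&=-a_{ij}b_{ij}&&\text{for $i$ adjacent to $j$,}\label{eq:edge}\\
a_{ij}b_{il}&=-a_{il}b_{ij}&&\text{for distinct neighbours $j,l$ of $i$.}\label{eq:vertex}
\end{align}

\proofstep{Degree $3$: the solutions.} The system is a direct sum over the components of the diagram, so assume the diagram connected. Suppose a leaf $l$ is joined by a simple edge to a vertex $i$ which has exactly one other neighbour $j$, and that $a_{ij}=1$. The equations involving $l$ then say only that $b_{li}=-b_{il}=b_{ij}$. So deleting $l$ does not change $J$.

Such deletions reduce $\mA_n$ to $\mA_2$ and $\mC_n$ to $\mC_2$ for $n\geq 2$. They reduce $\mB_n$ ($n\geq 3$) and $\mF_4$ to $\mB_3$, and $\mD_n$ ($n\geq 4$) and $\mE_n$ to $\mD_4$. For $\mA_1$ there are no unknowns. The other remaining diagrams are as follows.
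\begin{itemize}
\item In rank $2$, eliminating $b_{21}$ from \eqref{eq:edge} leaves $(a_{12}a_{21}-1)b_{12}=0$. So $J$ is $\Q/\Z$ for $\mA_2$, zero for $\mC_2$, and $\Z/2\Z$ for $\mG_2$.

\item For $\mB_3$, let $i$ be the middle vertex, $j$ the short root and $l$ the third vertex. As in rank $2$ we have $b_{ij}=b_{ji}=0$ and $b_{li}=-b_{il}$, and \eqref{eq:vertex} becomes $2b_{il}=0$. So $J\cong\Z/2\Z$.

\item For $\mD_4$, let $i$ be the central vertex. The three unknowns $b_{ij}$ determine the others by \eqref{eq:edge}, and \eqref{eq:vertex} says that any two of them add up to zero. Equivalently, they are equal and killed by $2$. So $J\cong\Z/2\Z$.
\end{itemize}
A component thus contributes $\Z/2\Z$ to $Q^3$ if it has a subdiagram of type $\mB_3$, $\mD_4$ or $\mG_2$, and nothing otherwise. No connected Dynkin diagram has more than one such subdiagram.
\end{proof}

\begin{remark}
With integer coefficients, \eqref{eq:edge} and \eqref{eq:vertex} are the conditions for invariance of a cubic form found in \cite[Section 2.3]{Saf}. There the group $(\Z/2\Z)^{n_{\BDG}}$ comes from a separate, inhomogeneous system indexed by the Weyl group elements of length $3$.
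\end{remark}

\section{Central extensions of reductive groups}
\label{sect:extensions}

\subsection{A truncated Leray--Hirsch theorem}

By Proposition \ref{prop:cokernel}, for each $w\in W$ of length at most $2$ we can choose $f_w\in S^{l(w)}$ with $c(f_w)=\sigma_w$. Then $f_1=1$, and Proposition \ref{prop:demazure} gives
\begin{equation}
\label{eq:dual}
\partial_vf_w=\delta_{vw}\qquad\text{whenever }l(v)\geq l(w).
\end{equation}
Using Proposition \ref{prop:total}, define
\[\mu^{p,n}\colon\bigoplus_{l(w)\leq 2}\mH^{p-l(w)}(\BG,\cK_{n-l(w)})\longrightarrow\K_{n-p}(k)\otimes S^p\]
by $(x_w)\mapsto\sum\pi^*(x_w)f_w$.

\begin{prop}
\label{prop:LH}
For $n\leq 3$ the map $\mu^{p,n}$ is an isomorphism, except possibly when $(p,n)$ is $(3,3)$ or $(4,3)$. The map $\mu^{3,3}$ is injective, and its image is the kernel of $c\colon S^3\to\CH^3(F)$. Finally, $\mH^4(\BG,\cK_3)\cong Q^3$.
\end{prop}
\begin{proof}
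Let $d=l(w)$. The class $f_w$ is a morphism $\Z[-d]\to\cK_d$ in the derived category of sheaves on $[F/G]$. Tensoring with $\pi^{-1}\cK_{n-d}$ and multiplying gives $\pi^{-1}\cK_{n-d}[-d]\to\cK_n$. By adjunction we obtain a morphism on $\BG$,
\[\phi_n\colon\bigoplus_{l(w)\leq 2}\cK_{n-l(w)}[-l(w)]\longrightarrow\mR\pi_*\cK_n,\]
which induces the maps $\mu^{p,n}$ on cohomology.

The sheaves $\mR^q\pi_*\cK_n$ are computed separately in each simplicial degree \cite[\S 5.2]{Del}, where $\pi$ is the projection $G^m\times F\to G^m$. Applying (K3) to the open subsets of $G^m$ and sheafifying, we get
\[\mR^q\pi_*\cK_n|_{G^m}\cong\cK_{n-q}\otimes\CH^q(F).\]
The other projection $G^m\times F\to F$ is a simplicial structure map of $[F/G]$, so $f_w$ restricts on $G^m\times F$ to the pullback of $\sigma_w$. As the $\sigma_w$ form a basis, $\phi_n$ is an isomorphism on cohomology sheaves in degrees $q\leq 2$. Both sides vanish in degrees $q>n$. This settles the case $n\leq 2$, and in particular
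\begin{equation}
\label{eq:vanishing}
\mH^p(\BG,\cK_n)=0\qquad\text{for }n\leq 2\text{ and }p>n.
\end{equation}

The cone of $\phi_3$ is $\cF[-3]$, where $\cF=\mR^3\pi_*\cK_3$. On each $G^m$ this is the constant sheaf $\CH^3(F)$. Its simplicial structure maps are the identity, as one sees on the fibres over the points $(1,\dots,1)$. A constant sheaf on the irreducible scheme $G^m$ has no higher cohomology. By \eqref{eq:simplicial}, the cohomology of $\cF$ is therefore $\CH^3(F)$, placed in degree $0$.

The long exact sequence of the cone now shows that $\mu^{p,3}$ is an isomorphism for $p\neq 3,4$. Its remaining part is
\begin{multline*}
0\longrightarrow\bigoplus_{l(w)\leq 2}\mH^{3-l(w)}(\BG,\cK_{3-l(w)})\xrightarrow{\ \mu^{3,3}\ }S^3\\
\longrightarrow\CH^3(F)\longrightarrow\mH^4(\BG,\cK_3)\longrightarrow 0.
\end{multline*}
Here we used that the target of $\mu^{4,3}$ is zero, and that the summands of its source with $w\neq 1$ vanish by \eqref{eq:vanishing}. The map $S^3\to\CH^3(F)$ is restriction to the $0$-simplices, so it is $c$.
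\end{proof}

\subsection{Central extensions by $\cK_3$}

Central extensions of $G$ by $\cK_3$ are multiplicative torsors, and gerbal central extensions are multiplicative gerbes. Their isomorphism classes form the groups $\mH^2(\BG,\cK_3)$ and $\mH^3(\BG,\cK_3)$; see \cite[\S 1]{BrD} and \cite[Section 4.1]{Saf} for this dictionary.

\begin{thm}[Safronov]
\label{thm:main}
For a split connected reductive group $G$ over any field $k$ whose derived group is simply-connected, we have:
\begin{itemize}
\item $\mH^0(\BG,\cK_3)\cong\K_3(k)$,
\item $\mH^1(\BG,\cK_3)\cong\K_2(k)\otimes X^W$,
\item $\mH^2(\BG,\cK_3)\cong k^\times\otimes(\Sym^2X)^W$,
\item $\mH^3(\BG,\cK_3)\cong(\Sym^3X)^W$,
\item $\mH^4(\BG,\cK_3)\cong(\Z/2\Z)^{n_{\BDG}}$,
\item $\mH^p(\BG,\cK_3)=0$ for $p>4$.
\end{itemize}
The first four isomorphisms are given by restriction to the maximal torus.
\end{thm}
\begin{proof}
For $p>4$ the map $\mu^{p,3}$ is an isomorphism onto the zero group. The case $p=4$ follows from Propositions \ref{prop:LH} and \ref{prop:cokernel}. The other cases take two steps.

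\proofstep{Step 1.} For $p\leq 3$ the map $\pi^*\colon\mH^p(\BG,\cK_p)\to(S^p)^W$ is an isomorphism.

It is injective, being the restriction of $\mu^{p,p}$ to the summand $w=1$. Let $f\in(S^p)^W$. Then $\partial_vf=0$ for all $v\neq 1$; in particular $c(f)=0$ if $p=3$. By Proposition \ref{prop:LH} we can write $f=\sum_{l(w)\leq 2}g_wf_w$ with every $g_w$ in the image of $\pi^*$. The $g_w$ are invariant by Proposition \ref{prop:total}. Suppose that $g_v\neq 0$ for some $v\neq 1$, and take such a $v$ of maximal length. By \eqref{eq:dual},
\[0=\partial_vf=\sum_wg_w\,\partial_vf_w=g_v,\]
a contradiction. So $f=g_1$ lies in the image of $\pi^*$.

\proofstep{Step 2.} For $p\leq 2$ and $n\leq 3$ the product map
\[\nu^{p,n}\colon\K_{n-p}(k)\otimes\mH^p(\BG,\cK_p)\longrightarrow\mH^p(\BG,\cK_n)\]
is an isomorphism.

Associativity of the product gives
\[\mu^{p,n}\circ\bigoplus_{l(w)\leq 2}\nu^{p-l(w),\,n-l(w)}=\id_{\K_{n-p}(k)}\otimes\mu^{p,p}.\]
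Both $\mu^{p,n}$ and $\mu^{p,p}$ are isomorphisms. Hence so is the direct sum, and so is its summand $\nu^{p,n}$.

\medskip
The two steps show that for $p\leq 3$ the map $\pi^*$ identifies $\mH^p(\BG,\cK_3)$ with $\K_{3-p}(k)\otimes(S^p)^W$. By the proof of Proposition \ref{prop:total}, this map is restriction to $\BT$.
\end{proof}

\begin{remark}
In \cite{Saf} the groups in degrees $1$ and $2$ are called groups of $W$-invariant forms valued in $M$, where $M$ is $\K_2(k)$ or $k^\times$. This has to be read as $M\otimes(S^p)^W$, which is what the proof there produces. The fixed subgroup $(M\otimes S^p)^W$ can be larger: for $\mathrm{SL}_2$ and $p=1$ it is the $2$-torsion of $M$, whereas $X^W=0$.
\end{remark}

\begin{remark}
For every $n$ the cone of $\phi_n$ is concentrated in degrees at least $3$. So $\mu^{p,n}$ is an isomorphism for $p\leq 2$, and Step 2 applies without the restriction $n\leq 3$. Central extensions of $G$ by $\cK_n$ are therefore classified by $\K_{n-2}(k)\otimes(\Sym^2X)^W$ for all $n$. For $n=2$ this recovers \cite[Theorem 4.7]{BrD}. For semisimple $G$, compare the theorem of Gille quoted in \cite[Section 2.3]{Saf}.
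\end{remark}

\end{document}
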